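\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Evol}{Evol}

\begin{document}

\title{Periodicity of Rauzy schemes: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kanel-Belov and Mitrofanov showed that a non-periodic uniformly recurrent
word has a substitutive language exactly when the evolution of its Rauzy
schemes is eventually periodic. We give a short self-contained proof. Every
scheme carries an infinite path that determines its whole future, and for a
substitutive language this path can be taken from a fixed finite list.
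\end{abstract}

{\bf Keywords:} combinatorics on words, Rauzy schemes, morphic words,
periodicity.

\section{Introduction.}

An infinite word can be viewed as the record of an orbit of a dynamical
system. Much of symbolic dynamics consists in recognizing, from the factors
of the word, what kind of system produced it. The model example is given by
the {\it Sturmian words}, the codings of irrational rotations of the circle
\cite{MH2,Lo}. Their Rauzy graphs have one incoming and one outgoing fork, and
the way these graphs change with the order records the continued fraction of
the angle. If more forks are allowed, one meets interval exchanges, whose
languages were described in \cite{BC,FZ}.

Another source of infinite words is the iteration of a substitution. Here the
self-similarity of the word is expected to make the associated combinatorial
data periodic. For Bratteli diagrams this is the subject of \cite{VL,DHS}.
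Rauzy graphs of a class of uniform substitutions were studied by A.~Frid
\cite{Fr}. To treat all substitutions, A.~Kanel-Belov and I.~Mitrofanov
introduced {\it Rauzy schemes}, in which the forks are resolved one at a time,
and obtained the following analogue of Lagrange's theorem on quadratic
irrationals.

\begin{theorem}[\cite{KM}]\label{main}
Let $W$ be uniformly recurrent and not periodic. Take any numbered Rauzy
scheme for $W$ and any method of evolution. The resulting protocol of
deterministic evolution is eventually periodic if and only if the language of
$W$ is substitutive.
\end{theorem}

The hard part is the periodicity of the protocol. The proof in \cite{KM},
outlined again in \cite{KM2}, first passes to a primitive substitution by a
construction from \cite{NP}. It then bounds the size of the schemes using the
Perron--Frobenius theorem and J.~Cassaigne's theorem on the differences of the
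complexity function \cite{Ca}. Finally it equips the schemes with {\it
riggings}, which are families of paths attached to test words. By gluing
maximal paths it shows that a rigging can be updated both under the
substitution and under the evolution, and it alternates the two updates so
that the riggings stay neither too large nor too small.

We use instead a single two-sided infinite path in the scheme, a {\it track},
which spells a word with the language of $W$. The argument has three steps.

\begin{enumerate}
\item A step of the evolution simply rewrites the track. So the graph and one
track determine the rest of the protocol (Sections 3 and 4).
\item If the language is substitutive, there is one word $Z$ such that the
language is that of $g(Z)$ for morphisms $g$ whose letter images have any
prescribed order of length (Section 5).
\item When $g$ has the scale of the scheme, the track spelling $g(Z)$ is
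obtained from $Z$ by writing a path of bounded length for each pair of
adjacent letters. There are finitely many such rules (Section 6).
\end{enumerate}

The rules for different schemes never have to be compared, and this is why
riggings and their updates are not needed. Nor do we need primitivity, the
Perron--Frobenius theorem or Cassaigne's theorem. From combinatorics on words
we assume only the three textbook facts listed in Section 2. The converse
implication is proved in Section 7.

The closest earlier argument is that of F.~Durand \cite{Du1}, who proved that
a primitive substitutive word has finitely many derived words by counting
morphisms of bounded length; see \cite{HZ,Du2} for extensions. Step 3 adapts
this idea to schemes. A kinship between \cite{Du1} and \cite{KM} was already
suggested in \cite{Du2}. From \cite{KM} we take, besides the definitions, the
count of occurrences in Lemma \ref{local}, the correspondence of paths in
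Theorem \ref{evol}, the removal of invisible letters in Proposition
\ref{scales}, the estimate of Lemma \ref{short} and the idea of the converse.
Lemma \ref{gaps} is due to A.~Ehrenfeucht and G.~Rozenberg \cite{ER}, and the
arguments of Lemma \ref{lr} are standard \cite{Du1,DHS}. All of these are
proved below.

\section{Basic definitions.}

Alphabets and graphs are finite. The {\it language} of an infinite word is the
set of its finite factors. Occurrences are counted by position, so the empty
word occurs $|u|+1$ times in $u$. An infinite word is {\it uniformly
recurrent} if each of its factors occurs in all sufficiently long factors.

Throughout, $W$ is a right-infinite, uniformly recurrent, non-periodic word,
$L$ is its language, and $T(n)$ is the number of words of length $n$ in $L$.
Every word of $L$ extends within $L$ by a letter on either side. It is {\it
right} ({\it left}) {\it special} if it has at least two such extensions on
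the right (left). We use the following facts.

\begin{enumerate}
\item[(F1)] An infinite word with all factors in $L$ has language $L$. In
particular, no nonempty word has all its powers in $L$.
\item[(F2)] For every infinite word $U$ there is a two-sided uniformly
recurrent word whose factors are factors of $U$ (Birkhoff; see \cite{Fu}).
\item[(F3)] $T(n)>n$ for all $n$ (Morse and Hedlund \cite{MH1}).
\end{enumerate}

If $\varphi$ is a morphism, $\varphi(a)$ begins with the letter $a$ and
$|\varphi^k(a)|\to\infty$, then the words $\varphi^k(a)$ converge to a fixed
point $\varphi^\infty(a)$. A language is {\it substitutive} if it is the
language of an infinite {\it morphic} word $h(\varphi^\infty(a))$. Both
morphisms $h$ and $\varphi$ may erase letters.

A vertex of a directed graph is {\it distributing} if it has one incoming edge
and at least two outgoing edges. It is {\it collecting} if it has one outgoing
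edge and at least two incoming edges. In a {\it graph with words} all vertices
are of these two types, and each edge $e$ carries a {\it front word} $F(e)$
and a {\it back word} $B(e)$. We write paths as words in the edges, and regard
a vertex as a path of length $0$. Define two morphisms on paths:
$$
\lambda(e)=F(e)\ \text{ if $e$ leaves a distributing vertex},\qquad
\rho(e)=B(e)\ \text{ if $e$ enters a collecting vertex},
$$
the image being empty in the other cases. The front and back words of a path
are
$$
F(e_1\dots e_n)=F(e_1)\,\lambda(e_2\dots e_n),\qquad
B(e_1\dots e_n)=\rho(e_1\dots e_{n-1})\,B(e_n).
$$
A path from a collecting vertex to a distributing vertex is {\it symmetric}.
For such a path $s$ with first edge $e_1$ we have $F(s)=F(e_1)\lambda(s)$. A
{\it support edge} is a symmetric path of length one. Every symmetric path
contains a support edge.

\begin{definition}[\cite{KM}]
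A {\it Rauzy scheme} for $W$ is a graph with words having these properties.
\begin{enumerate}
\item It is strongly connected and has at least two edges.
\item At a distributing vertex, the front words of the outgoing edges begin
with distinct letters. At a collecting vertex, the back words of the incoming
edges end with distinct letters.
\item $F(s)=B(s)$ for every symmetric path $s$.
\item If $s,r$ are symmetric and $F(s)$ occurs at least $k$ times in $F(r)$,
then $s$ occurs at least $k$ times in $r$.
\item $F(e),B(e)\in L$ for every edge $e$.
\item Every word of $L$ is a factor of $F(s)$ for some symmetric $s$.
\item For every edge $e$ there is $u_e\in L$ such that each symmetric path $s$
with $u_e$ a factor of $F(s)$ contains $e$.
\end{enumerate}
\end{definition}

Schemes always exist. For instance, take a support edge with both words empty
and, for each letter $c$ of $W$, an edge in the opposite direction with both
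words equal to $c$. Our arguments apply to every scheme, including those
obtained from Rauzy graphs in \cite{KM}.

In a strongly connected graph with words every cycle contains vertices of both
types. Otherwise the cycle would have no exit or no entrance, so it would be
the whole graph, and there would be no forks. Hence any path can be continued
in a unique way until it first ends at a distributing vertex. This is its {\it
natural right extension}. Continuing backwards to a collecting vertex gives
the {\it natural left extension}. Doing both turns a path $t$ into a symmetric
path $\hat t$, its {\it closure}. We put
$$
w(t)=F(\hat t\,).
$$
The added edges are forced: every occurrence of $t$ in a symmetric or
two-sided infinite path extends to an occurrence of $\hat t$. The edges added
on the left are erased by $\rho$, and those added on the right by $\lambda$.

\section{Properties of Rauzy schemes.}

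In this section $S$ is a graph with words having properties 1--4. By property
2, $\lambda(e)$ is nonempty whenever $e$ leaves a distributing vertex. So
$\lambda$ erases no cycle, and it maps two-sided infinite paths to two-sided
infinite words.

\begin{lemma}
If a path is written as $atb$, then
\begin{equation}\label{eq}
w(atb)=\rho(a)\,w(t)\,\lambda(b).
\end{equation}
\end{lemma}

\begin{proof}
If $t$ and $atb$ are symmetric, then so is $at$, and property 3 gives
$$
F(atb)=F(at)\lambda(b)=B(at)\lambda(b)=\rho(a)B(t)\lambda(b)
=\rho(a)F(t)\lambda(b).
$$
In general, apply this to the closures of $t$ and $atb$. Passing to them
changes $a$ only by edges erased by $\rho$, and $b$ only by edges erased by
$\lambda$.
\end{proof}

A {\it cut} of a word is a position between two adjacent letters. Let $P$ be a
two-sided infinite path. We say that an occurrence $P=P_-tP_+$ of a finite
path $t$ {\it ends at} the cut of $\lambda(P)$ between $\lambda(P_-t)$ and
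$\lambda(P_+)$.

\begin{lemma}\label{local}
An occurrence of $t$ in $P$ ends at a given cut if and only if an occurrence
of $w(t)$ in $\lambda(P)$ ends at this cut.
\end{lemma}

\begin{proof}
Replacing $t$ by $\hat t$, we may assume that $t$ is symmetric. Let $r$ be a
symmetric subpath of $P$. By \eqref{eq}, each factorization $r=atb$ gives an
occurrence of $w(t)$ in $F(r)$ followed by exactly $|\lambda(b)|$ letters.
Different factorizations give different occurrences, because an edge that
follows $t$ is not erased by $\lambda$. By property 4 there are no other
occurrences of $w(t)$ in $F(r)$. Since $\lambda(r)$ is a suffix of $F(r)$, it
remains to take $r$ reaching far enough on both sides of the cut.
\end{proof}

\begin{definition}
A {\it track} is a two-sided infinite path $P$ such that $\lambda(P)$ has
language $L$.
\end{definition}

Lemma \ref{local} and the assumptions on $W$ give at once:

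\begin{corollary}\label{sub}
A finite path $t$ occurs in a given track if and only if $w(t)\in L$. Every
track is uniformly recurrent and not periodic.
\end{corollary}

\begin{lemma}\label{track}
\begin{enumerate}
\item If $S$ is a Rauzy scheme, then every two-sided word $X$ with language
$L$ equals $\lambda(P)$ for some track $P$, and every track contains all
edges.
\item If $S$ has a track containing all edges, then $S$ is a Rauzy scheme.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Let $u$ be a factor of $X$. Extend it to the left by $\max_e|F(e)|$ letters
and apply property 6. This gives a path $r$ such that $u$ is a factor of
$\lambda(r)$. Do this for $u=X_{-n}\dots X_n$, and centre the path at the edge
that produces $X_0$. For infinitely many $n$ this edge, and the place of $X_0$
in its image, are the same. A subsequence of these paths converges to a
two-sided path $P$ with $\lambda(P)=X$.

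If $P$ is any track and $e$ is an edge, then $u_e$ is a factor of
$\lambda(r)$, and so of $F(r)$, for some symmetric subpath $r$ of $P$. By
property 7, $r$ contains $e$.

2. By Corollary \ref{sub}, $w(e)\in L$ for each edge $e$. The word
$w(e)=F(\hat e)=B(\hat e)$ contains $F(e)$ and $B(e)$, which gives property 5.
Property 7 holds with $u_e=w(e)$, by property 4. The symmetric subpaths of the
track give property 6.
\end{proof}

\section{Evolution of Rauzy schemes.}

We recall the construction of \cite{KM}. Let $S$ be a Rauzy scheme and $v$ a
support edge from $\alpha$ to $\beta$. Let $x$ range over the edges entering
$\alpha$, and $y$ over the edges leaving $\beta$. The pair $(x,y)$ is {\it
good} if $B(x)F(v)F(y)\in L$, and {\it bad} otherwise.

First form a graph with words $S'$. Remove $v$, $\alpha$ and $\beta$. Give
each $x$ its own endpoint $\alpha_x$ and each $y$ its own starting point
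$\beta_y$. For every pair add an edge $v_{xy}$ from $\alpha_x$ to $\beta_y$.
Thus $\alpha_x$ is distributing and $\beta_y$ is collecting. Put
\begin{align*}
F'(v_{xy})&=F(y), & F'(y)&=F(v)F(y),\\
B'(v_{xy})&=B(x), & B'(x)&=B(x)F(v),
\end{align*}
and keep all other words.

Next delete the edges $v_{xy}$ of the bad pairs, and suppress the vertices
left with one incoming and one outgoing edge. The edges of the resulting graph
$S''$ are paths of $S'$. For an edge $e$ of $S''$, let $F''(e)$ be the value
of $F'$ on the natural right extension of $e$ in $S''$, and $B''(e)$ the value
of $B'$ on its natural left extension in $S''$. The graph $S''$ is the {\it
elementary evolution} of $S$ along $v$.

Let $\tau$ replace every $v_{xy}$ by $v$ and fix the other edges of $S'$. It
maps paths of $S'$, and hence paths of $S''$, to paths of $S$.

\begin{theorem}\label{evol}
Let $P$ be a track of $S$.
\begin{enumerate}
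\item A pair $(x,y)$ is good if and only if $xvy$ occurs in $P$.
\item $S''$ is a Rauzy scheme for $W$. Replacing each $v$ in $P$ by $v_{xy}$,
where $x$ and $y$ are its neighbours, gives a track $P''$ of $S''$, and
$\tau(P'')=P$.
\end{enumerate}
\end{theorem}

\begin{proof}
By \eqref{eq}, $w(xvy)=B(x)F(v)F(y)$, so the first claim follows from
Corollary \ref{sub}. Let $P'$ be the path of $S'$ obtained by the replacement.

{\bf Property 1.} The path $P'$ uses exactly the edges that are not deleted,
each with bounded gaps, and it is not periodic. So these edges form a strongly
connected graph that is not a cycle. Hence $S''$ is a well-defined graph with
words having property 1, and $P'$ splits into edges of $S''$. This gives a
path $P''$ containing all edges of $S''$.

{\bf Properties 2--4 for $S'$.} Property 2 is clear from the construction. A
symmetric path $s$ of $S'$ neither begins nor ends with an edge $v_{xy}$. Let
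$\bar s$ be the closure of $\tau(s)$ in $S$. It is obtained by adding $v$ in
front if $s$ starts at some $\beta_y$, and at the end if $s$ ends at some
$\alpha_x$. We have
\begin{equation}\label{eq2}
\lambda'(v_{xy}y)=F(y)=\lambda(vy),\qquad
\lambda'=\lambda\ \text{ on all other edges}.
\end{equation}
In $s$ the edges $v_{xy}$ and $y$ come in such pairs, except for an initial
$y$, which contributes $F'(y)=F(vy)$. Hence $F'(s)=F(\bar s)$. Symmetrically
$B'(s)=B(\bar s)$, and property 3 follows.

Let $s,r$ be symmetric and let $F'(s)$ occur $k$ times in $F'(r)$. Then $\bar
s$, and with it $\tau(s)$, occurs at least $k$ times in $\bar r$. As $\tau(s)$
neither begins nor ends with $v$, these occurrences lie in $\tau(r)$. They
come from occurrences of $s$ in $r$, because the indices of an edge $v_{xy}$
are determined by its neighbours. This is property 4.

{\bf Properties 2--4 for $S''$.} Vertices of $S''$ have the same type as in
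$S'$, so a symmetric path $s$ of $S''$ is symmetric in $S'$. Divide $s$ at the
distributing vertices of $S''$ into $s_1\dots s_m$. The pieces are the natural
right extensions of the edges contributing to $F''(s)$. Therefore
$F''(s)=F'(s_1)\cdots F'(s_m)=F'(s)$, and likewise $B''(s)=B'(s)$. So
properties 3 and 4 pass from $S'$ to $S''$. So does property 2, since $F''(e)$
begins with the front word of the first $S'$-edge of $e$, and $B''(e)$ ends
with the back word of the last one.

{\bf Properties 5--7.} Dividing $P''$ in the same way and using \eqref{eq2},
we get $\lambda''(P'')=\lambda'(P')=\lambda(P)$. Thus $P''$ is a track, and
Lemma \ref{track} applies.
\end{proof}

A scheme is {\it numbered} if its edges carry distinct numbers. Forgetting the
words gives a {\it light numbered scheme}, considered up to isomorphism
preserving the numbers. Evolve a numbered scheme $S$ along its support edge of
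least number. Label $v_{xy}$ by the pair of numbers of $x$ and $y$, and give
each edge of $S''$ the label of its first edge in $S'$. A {\it method of
evolution} is a fixed rule which, given only this labelled graph, renumbers
its edges by $1,2,\dots,k$. The result is denoted $\Evol(S)$.

\begin{definition}
The {\it deterministic evolution} of a numbered scheme $S_0$ is the sequence
$S_{i+1}=\Evol(S_i)$. The $i$-th term of its {\it protocol} consists of the
light numbered scheme $\Gamma_i$ of $S_i$ and the set of bad pairs at step
$i$, written as pairs of numbers.
\end{definition}

\begin{remark}\label{det}
By construction, the $i$-th term of the protocol determines $\Gamma_{i+1}$. It
also determines the morphism $\tau=\tau_i$ from edges of $S_{i+1}$ to paths of
$S_i$, written in edge numbers.
\end{remark}

\begin{corollary}\label{repeat}
Suppose that $i<j$, that $\Gamma_i=\Gamma_j$, and that the same sequence of
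numbers is a track of both $S_i$ and $S_j$. Then the protocol has period $j-i$
from the $i$-th term on.
\end{corollary}

\begin{proof}
The same support edge is chosen in both schemes, and by Theorem \ref{evol} the
bad pairs are the same. So the $i$-th and $j$-th terms coincide, and
$\Gamma_{i+1}=\Gamma_{j+1}$. The common track is rewritten in the same way in
both schemes, giving a common track of $S_{i+1}$ and $S_{j+1}$. Now use
induction.
\end{proof}

\section{Properties of uniformly recurrent morphic words.}

Call a letter $c$ {\it bounded} for $\varphi$ if the lengths $|\varphi^k(c)|$
are bounded, and {\it growing} otherwise.

\begin{lemma}[Ehrenfeucht, Rozenberg]\label{gaps}
Let $U=\varphi^\infty(a)$, and suppose that no nonempty word has all its
powers among the factors of $U$. Then every sufficiently long factor of $U$
contains a growing letter.
\end{lemma}

\begin{proof}
We consider only letters of $U$. The image of a letter contains a growing
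letter exactly when the letter itself is growing. For growing $c$, let $c'$ be
the last growing letter of $\varphi(c)$, and let $r_c$ be the suffix after it.
Every self-map of a finite set has an idempotent power. So, replacing
$\varphi$ by a power, we may assume that $c''=c'$ for all growing $c$, that
the same holds for first growing letters, and that $\varphi^2(b)=\varphi(b)$
for all bounded $b$.

For growing $c$ and $m\ge2$, the word $\varphi^m(c)$ now ends with
$$
c'\,r_{c'}\,\varphi(r_{c'})^{m-2}\,\varphi(r_c).
$$
By hypothesis $\varphi(r_{c'})$ must be empty. The same reasoning applies to
prefixes. Hence there is $D$ such that, for all letters $c$ and all $m$, a
prefix or suffix of $\varphi^m(c)$ without growing letters has length at most
$D$.

Let $u$ be a factor of $U$ without growing letters, with $|u|\ge2$. Take the
least $m$ such that $u$ is a factor of some $\varphi^m(c)$. This word is a
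product of $|\varphi(c)|$ blocks of the form $\varphi^{m-1}(d)$. None of them
contains $u$, so $u$ meets each in a prefix or a suffix. Thus
$|u|\le D\,|\varphi(c)|$.
\end{proof}

From here to the end of Section 6 we assume that $L$ is substitutive.

\begin{proposition}\label{scales}
There are a two-sided uniformly recurrent word $Z$ and an integer $K$ with the
following property. For every $n\ge1$ there is a morphism $g$ such that $g(Z)$
has language $L$ and
$$
n\le|g(c)|\le Kn\quad\text{for all letters $c$ of $Z$.}
$$
\end{proposition}

\begin{proof}
Let $L$ be the language of $h(U)$, where $U=\varphi^\infty(a)$. Call a letter
$c$ {\it invisible} if $h\varphi^k(c)$ is empty for all $k\ge0$. The image of
such a letter under $\varphi$ consists of invisible letters. So deleting the
invisible letters from the alphabet and from all images changes none of the
remaining words $h\varphi^k(c)$. We may therefore assume that there is $d$
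such that, for each letter $c$, some $h\varphi^j(c)$ with $0\le j<d$ is
nonempty.

Each $h\varphi^k$ maps factors of $U$ into $L$. By (F1), Lemma \ref{gaps}
applies to $U$. By (F2), choose a two-sided uniformly recurrent word $Y$ whose
factors occur in $U$. It contains a growing letter $c_0$. Put
$$
\ell_k=\sum_{c\text{ a letter of }Y}|h\varphi^k(c)|.
$$
This sequence is unbounded, since
$\ell_k+\dots+\ell_{k+d-1}\ge|\varphi^k(c_0)|$. It satisfies a linear
recurrence, by the Cayley--Hamilton theorem for the matrix of $\varphi$. So
there is an integer $K_0$ with
$\ell_k\le K_0\max(1,\ell_0,\dots,\ell_{k-1})$ for all $k\ge0$. Given $n$, the
least $k$ with $\ell_k\ge n$ therefore has $\ell_k\le K_0n$.

Choose $R$ so that every factor of $Y$ of length $R$ contains all letters of
$Y$. Divide $Y$ into consecutive blocks of length $R$, regard the blocks as
new letters, and apply (F2) to get a uniformly recurrent word $Z$ in these
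letters. It does not depend on $n$. Let $g$ act on blocks as $h\varphi^k$. The
image of each block has length between $\ell_k$ and $R\ell_k$, and $g(Z)$ has
language $L$ by (F1). Take $K=RK_0$.
\end{proof}

\begin{lemma}\label{lr}
There is an integer $C$ such that:
\begin{enumerate}
\item for $n\ge1$, each word of $L$ of length $Cn$ contains all words of $L$
of length $n$, and consequently $T(n)\le Cn$;
\item two occurrences of a word $u$ in a word of $L$ start at distance at
least $(|u|+1)/C$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Choose $Q$ so that every factor of $Z$ of length $Q$ contains all factors
of $Z$ of length $2$, and put $C=(Q+2)K$. Take $g$ for the given $n$. A word
of $L$ of length $n$ lies in the image of a factor of $Z$ of length $2$. A
word of $L$ of length $Cn$ contains the image of a factor of length $Q$.

2. Suppose the distance $d\ge1$ satisfies $Cd\le|u|$. Then $u$ has period $d$
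and contains all words of $L$ of length $d$. So $T(d)\le d$, contrary to (F3).
\end{proof}

\section{Properties of Rauzy schemes for morphic words.}

We keep $Z$, $K$ and $C$ from Section 5. Let $S$ be any Rauzy scheme for $W$.
Choose a support edge $v_0$ with the shortest word, and call $M=|F(v_0)|+1$
the {\it scale} of $S$. Every closure contains a support edge, so
$|w(t)|\ge M-1$ for all paths $t$, by \eqref{eq}. Also $w(e)\in L$ for every
edge $e$, by Lemma \ref{track} and Corollary \ref{sub}.

\begin{lemma}\label{short}
$|w(e)|<3CM$ for every edge $e$.
\end{lemma}

\begin{proof}
By the definition of closure, only the first and last edges of $\hat e$ can be
support edges. By property 4, $F(v_0)$ occurs at most twice in $w(e)$. By
Lemma \ref{lr}, it occurs at least three times in any word of $L$ of length
$3CM$.
\end{proof}

\begin{lemma}\label{few}
A path $t$ with $w(t)\in L$ has at most $4C\bigl(1+2C|w(t)|/M\bigr)$ edges.
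\end{lemma}

\begin{proof}
There are at least $M/2$ integers $m$ with $(M-1)/2\le m\le M-1$. The
corresponding differences $T(m+1)-T(m)$ add up to at most $T(M)\le CM$, so one
of them is at most $2C$. For this $m$ there are at most $2C$ right special and
at most $2C$ left special words of length $m$. By Lemma \ref{lr}, each of them
occurs in $w(t)$ at most $N=1+2C|w(t)|/M$ times.

Let $q$ be a distributing vertex. For every edge $e$ leaving $q$ we have
$w(q)\lambda(e)=w(e)\in L$. By property 2 the word $w(q)$ is right special,
and so is its suffix of length $m$. By \eqref{eq}, a visit $t=aqb$ gives an
occurrence of this suffix in $w(t)$ followed by exactly $|\lambda(b)|$
letters. Different visits to distributing vertices have different values of
$|\lambda(b)|$. Hence there are at most $2CN$ such visits. The same argument
with $\rho$ and left special words gives at most $2CN$ visits to collecting
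vertices.
\end{proof}

\begin{theorem}\label{finite}
Put $H=4C\bigl(1+6C^2(K+1)\bigr)$. Every Rauzy scheme for $W$ has a track of
the form
$$
\dots\theta(Z_{-1}Z_0)\,\theta(Z_0Z_1)\,\theta(Z_1Z_2)\dots,
$$
where $\theta$ assigns to each factor of $Z$ of length $2$ a word of at most
$H$ edges.
\end{theorem}

\begin{proof}
Take $g$ from Proposition \ref{scales} for $n=3CM$. By Lemma \ref{track} there
is a track $P$ with $\lambda(P)=g(Z)$.

Consider the edges of $P$ that end at a given cut of $g(Z)$. If there are any,
they form the natural right extension of an edge $e$ leaving a distributing
vertex. By Lemma \ref{local}, an edge $e$ ends at the cut exactly when $w(e)$
does, and $|w(e)|<n$ by Lemma \ref{short}. So this piece of $P$ is determined
by the $n$ letters preceding the cut.

Let $t_i$ consist of the edges of $P$ that end immediately after some letter
of the block $g(Z_i)$. Then $P=\dots t_{-1}t_0t_1\dots$. Since
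$|g(Z_{i-1})|\ge n$, the word $t_i$ depends only on $Z_{i-1}Z_i$. Denote it by
$\theta(Z_{i-1}Z_i)$.

If $t_i=eb$ with first edge $e$, then $\lambda(b)$ lies within $g(Z_i)$. Hence
$w(t_i)=w(e)\lambda(b)$ has length at most $n+Kn=3C(K+1)M$. By Corollary
\ref{sub} and Lemma \ref{few}, $t_i$ has at most $H$ edges.
\end{proof}

\noindent{\bf Proof of periodicity in Theorem \ref{main}.}
For each $i\ge1$ apply Theorem \ref{finite} to $S_i$, obtaining a map
$\theta_i$. A track contains all edges. So $S_i$ has at most $HJ$ edges, where
$J$ is the number of factors of $Z$ of length $2$, and their numbers do not
exceed $HJ$. Thus the pair $(\Gamma_i,\theta_i)$ takes only finitely many
values, and it is the same for some $i<j$. Then $S_i$ and $S_j$ have a common
track, and Corollary \ref{repeat} applies. \qed

\begin{remark}
The proof bounds the period and the preperiod in terms of $W$ alone, whatever
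the initial scheme and the method of evolution.
\end{remark}

\section{Words with periodic evolution.}

Now let $W$ be any uniformly recurrent non-periodic word, and suppose that its
protocol has period $p$ from some term on. Dropping the first terms, we may
assume that it is periodic from the start. We show that $L$ is substitutive.

Choose a track $P_0$ of $S_0$; one exists by (F1), (F2) and Lemma \ref{track}.
Theorem \ref{evol} gives tracks $P_i$ of $S_i$ with $\tau_i(P_{i+1})=P_i$. The
numbering identifies the edges of all the schemes $S_{kp}$ with one alphabet
$E$. Let $\sigma=\tau_0\tau_1\cdots\tau_{p-1}$, a morphism of $E^*$ to itself.
By Remark \ref{det}, $\tau_0\cdots\tau_{kp-1}=\sigma^k$. Hence
$\sigma^k(P_{kp})=P_0$, and $\sigma^k(e)$ is a subpath of $P_0$ for all $k$
and all $e\in E$.

Consider the paths $\tau_i(e)$ for all edges $e$ of $S_{i+1}$. Together they
contain the chosen support edge of $S_i$ once for each good pair, and every
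other edge of $S_i$ once. There are at least two good pairs, since each edge
entering the start of the support edge occurs in $P_i$. The morphisms $\tau_i$
erase nothing, so the total length $\sum_e|\tau_0\cdots\tau_i(e)|$ strictly
increases with $i$. Therefore $|\sigma^k(e)|$ is unbounded for some $e\in E$.

The track $P_0$ is uniformly recurrent and contains $e$. So for some $k$ the
word $\sigma^k(e)$ contains $e$ twice. Put $\psi=\sigma^k$ and write
$\psi(e)=aeb$ with $b$ nonempty. Then $\psi^j(e)$ ends with
$b\,\psi(b)\cdots\psi^{j-1}(b)$, so all these words are subpaths of $P_0$.

Add a new letter $\ast$ and put $\psi(\ast)=\ast\,b$. Extend the morphism
$\lambda$ of $S_0$ by erasing $\ast$. The morphic word
$$
\lambda\bigl(\psi^\infty(\ast)\bigr)
=\lambda\bigl(b\,\psi(b)\,\psi^2(b)\cdots\bigr)
$$
is infinite, because $\lambda$ erases no cycle. Its factors occur in
$\lambda(P_0)$, so by (F1) its language is $L$. This completes the proof of
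Theorem \ref{main}. \qed

\end{document}
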